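\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\curl}{\nabla\times}
\newcommand{\bE}{{\bf E}}\newcommand{\bH}{{\bf H}}
\newcommand{\bJ}{{\bf J}}\newcommand{\bG}{{\bf G}}
\newcommand{\bF}{{\bf F}}\newcommand{\bL}{{\bf L}}
\newcommand{\bV}{{\bf V}}\newcommand{\be}{{\bf e}}
\newcommand{\bh}{{\bf h}}\newcommand{\ba}{{\bf a}}
\newcommand{\bv}{{\bf v}}\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cM}{{\mathcal M}}\newcommand{\R}{{\mathbb R}}
\def\d{\,{\rm d}}

\begin{document}

\title{\bf Global well-posedness of the three-dimensional induction heating model in Lipschitz domains}
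\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the three-dimensional eddy current equations coupled to the heat equation through Joule heating and a temperature-dependent conductivity. Weak solutions are known to exist globally, but only partial regularity was available for them. We prove that every weak solution has a H\"older continuous temperature at positive times, and that the solution is unique if the initial current belongs to $L^q$ for some $q>3$. The conductivity is assumed to be bounded, uniformly positive, Lipschitz in the temperature, and convergent as the temperature tends to infinity. The data may be large, the domain is only Lipschitz, and the material may be anisotropic and discontinuous.
\end{abstract}

\section{Introduction}

In induction heating, a varying magnetic field drives currents in a conductor. The currents heat the conductor, and the heat changes its conductivity. Let the conductor occupy $\Omega\subset\R^3$. When the displacement current is neglected, the magnetic field $\bH$, the electric field $\bE$ and the temperature $u\ge0$ satisfy
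\begin{align}
&\mu(x)\frac{\partial\bH}{\partial t}+\curl\bE=\bG, \label{Far}\\
&\curl\bH=\sigma(x,u)\bE+\bJ, \label{Amp}\\
&\frac{\partial u}{\partial t}-\nabla\cdot(\kappa(x)\nabla u)=\sigma(x,u)\bE\cdot\bE. \label{Heat}
\end{align}
Here $\mu$ is the permeability, $\sigma$ and $\kappa$ are the electric and thermal conductivities, and $\bJ$, $\bG$ are given sources. With $\bn$ the outward normal, we impose
\begin{align}
&\kappa\nabla u\cdot\bn=0,\qquad \mbox{either}\ \ \bE\times\bn=0\ \ \mbox{or}\ \ \bH\times\bn=0,
&&\mbox{on }\partial\Omega\times(0,T), \label{bc}\\
&\bH(x,0)=\bH_0(x),\qquad u(x,0)=u_0(x), &&\mbox{in }\Omega. \label{init}
\end{align}
An inhomogeneous condition $\bH\times\bn=\bH_e\times\bn$ reduces to \eqref{bc} when $\bH_e$ is subtracted from $\bH$, which changes only the data.

Global weak solutions of this model were constructed in the 1990s; see \cite{BR94,Y94}. Classical solutions were obtained for one- and two-dimensional reductions, in which the field equation is scalar \cite{Y97,Y98}. In three dimensions $\bH$ obeys no maximum principle, and the energy estimate places the Joule heat only in $L^1$. Thus $\sigma(x,u)$ is a priori just a measurable function of $(x,t)$. H\"older estimates for the field with a measurable conductivity were proved in the stationary case \cite{KK02}, for a time-independent conductivity \cite{KKM04}, and in the time-harmonic case \cite{Al18}. These arguments do not apply when the conductivity is rough in time, and general parabolic systems with such coefficients can blow up \cite{Mo17}. For the coupled evolution problem, the closest result known to us is the partial regularity theorem of Hong, Tonegawa and Yassin \cite{HTY08}, which leaves a possible singular set. To our knowledge it has remained open, even for a smooth monotone conductivity in a smooth domain, whether singularities occur and whether weak solutions are unique.

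In this paper we answer both questions for bounded, uniformly positive conductivities that have a limit at infinite temperature. This class contains every monotone Lipschitz law $\sigma(u)$ with positive upper and lower bounds. One step adapts an embedding used by Li and Yang \cite{LY14} for the Ginzburg--Landau equations in curved polyhedra: a field with controlled curl and divergence is the sum of an $H^1$ field and a gradient \cite{BS87}. It therefore lies in $\bL^{3+\delta}$, just above the critical space $\bL^3$, even when it is not in $H^1$.

The space $\bL^3$ is also critical for $\bE$, since \eqref{Far}--\eqref{Heat} is preserved by the parabolic scaling under which $u$ and $\bH$ are dimensionless. A version of this embedding gives $\bE$ a subcritical decay rate when the conductivity is frozen in time. We then consider $e^{-u}$, which is a subsolution with values in $[0,1]$ however large $u$ is. It follows that, around every point, the conductivity is nearly frozen at all scales except a bounded number. These exceptional scales cost only a constant factor, so no smallness is needed.

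Some of the tools are borrowed from elsewhere. The use of De Giorgi's theorem for the gradient part of the field appears in \cite{KK02,Al18}. Bounded subsolutions were used to find scales of small oscillation in the theory of harmonic maps \cite{Ca82,GH82}. Our uniqueness proof rests on a parabolic Kato-class estimate of the kind studied in \cite{Zh96}.

We do not prove global regularity for conductivities that oscillate forever, vanish or blow up as $u\to\infty$. For those laws we show that a solution can break down only if its temperature becomes unbounded.

\section{Main results}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $T>0$, and put $\Omega_T=\Omega\times(0,T)$. We write $\bL^p=L^p(\Omega)^3$ and denote the $L^2$ inner product by $(\cdot,\cdot)$. Let $\bV={\bf H}({\rm curl})$ if the boundary condition is $\bE\times\bn=0$, and $\bV={\bf H}_0({\rm curl})$ if it is $\bH\times\bn=0$. For $z_0=(x_0,t_0)$ we set
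$$
Q_r(z_0)=(\Omega\cap B_r(x_0))\times(t_0-r^2,t_0).
$$
The symbol $C^{2\delta,\delta}$ denotes the parabolic H\"older space. For a fixed $\Lambda\ge1$, let $\cM$ be the set of symmetric $3\times3$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. Our assumptions are the following.
\begin{itemize}
\item[(A1)] The maps $\mu,\kappa:\Omega\to\cM$ and $\sigma:\Omega\times[0,\infty)\to\cM$ are measurable, and $\sigma(x,s)$ is Lipschitz in $s$, uniformly in $x$.
\item[(A2)] As $s\to\infty$, $\sigma(x,s)$ converges uniformly in $x$ to a limit $\sigma(x,\infty)$.
\item[(A3)] $\bJ\in L^\infty(0,T;\bL^q)$ for some $q>3$, $\bG\in L^\infty(0,T;\bL^2)$, $\bH_0\in\bL^2$, and $0\le u_0\in L^1(\Omega)$.
\end{itemize}
Let $P_t$ be the semigroup generated by $\nabla\cdot(\kappa\nabla\,\cdot\,)$ with the Neumann condition.

\begin{definition}\label{Def}
{\bf(Weak solution)} {\it A weak solution of {\rm\eqref{Far}--\eqref{init}} is a triple
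$$
\bH\in C([0,T];\bL^2)\cap L^2(0,T;\bV),\qquad \bE\in L^2(0,T;\bL^2),\qquad 0\le u\in C([0,T];L^1)
$$
such that $\bH(0)=\bH_0$, equation {\rm\eqref{Amp}} holds a.e., and
\begin{align}
&\frac{\d}{\d t}(\mu\bH,\ba)+(\bE,\curl\ba)=(\bG,\ba)\quad\mbox{in }{\mathcal D}'(0,T),\quad\mbox{for all }\ba\in\bV, \label{VFar}\\
&u(t)=P_tu_0+\int_0^tP_{t-s}\big[\sigma(x,u)\bE\cdot\bE\big](s)\d s. \label{Duh}
\end{align}}
\end{definition}

Formula \eqref{Duh} is the usual meaning of a heat equation with $L^1$ data.

\setcounter{theorem}{0}
\begin{theorem}\label{Main}
{\bf(Global well-posedness of the induction heating model)}\\
Assume {\rm(A1)--(A3)}. There is $\delta>0$, depending only on $\Omega$, $\Lambda$ and $q$, such that the following statements hold.
\begin{itemize}
\item[\rm(i)] The problem {\rm\eqref{Far}--\eqref{init}} has a weak solution.
\item[\rm(ii)] For every weak solution and every $\tau\in(0,T)$, we have $u\in C^{2\delta,\delta}(\overline\Omega\times[\tau,T])$ and
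\begin{equation}\label{Morrey}
\iint_{Q_r(z_0)\cap\Omega_T}|\bE|^2\d x\d t\le C_\tau r^{3+2\delta}
\qquad\mbox{for }z_0\in\overline\Omega\times[\tau,T],\ r>0.
\end{equation}
\item[\rm(iii)] If $\bH_0\in\bV$ and $\curl\bH_0\in\bL^q$, then the weak solution is unique. In this case {\rm(ii)} holds with $C_\tau$ independent of $\tau$, and $u-P_tu_0\in C^{2\delta,\delta}(\overline\Omega\times[0,T])$.
\end{itemize}
\end{theorem}

The first corollary says that, for a homogeneous material, the singular set allowed by partial regularity is empty.

\begin{corollary}\label{Smooth}
Assume {\rm(A1)--(A3)}. Let $\mu=\kappa=I$, let $\sigma=\sigma(u)$ be a smooth scalar function, let $\bJ,\bG$ be smooth, and let $\nabla\cdot\bH_0=\nabla\cdot\bG=0$. Then every weak solution is smooth in $\Omega_T$.
\end{corollary}

The second corollary covers general laws, such as $\sigma=1/(1+u)$.

\begin{corollary}\label{Cont}
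Assume {\rm(A3)}, $u_0\in L^\infty$, $\bH_0\in\bV$ and $\curl\bH_0\in\bL^q$. Instead of {\rm(A1)--(A2)}, assume only that {\rm(A1)} holds for $s\in[0,K]$, for each $K$, with constants depending on $K$. Then weak solutions with bounded temperature are unique. Either such a solution exists on $[0,T]$, or there is $T^*\in(0,T]$ such that one exists on $[0,T']$ for every $T'<T^*$ and $\|u\|_{L^\infty(\Omega_{T'})}\to\infty$ as $T'\uparrow T^*$.
\end{corollary}

\section{Proof of Theorem \ref{Main}}

After some preliminaries, we obtain a weak solution by a fixed point argument. We then prove a decay estimate for the linear field equations and iterate it to get \eqref{Morrey} for an arbitrary weak solution. H\"older continuity and uniqueness are both deduced from \eqref{Morrey}.

Throughout, $C$ is a positive constant that may change from line to line and never depends on the centre or the radius of a cylinder. Subscripts indicate further dependence.

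\subsection{Some preliminary lemmas}

We use two standard facts. The first concerns the linear field equations. Let $S(x,t)\in\cM$ be measurable and let $\bF,\bG$ be square integrable on $\Omega\times(t_1,t_2)$. Lions' theorem \cite{DL92}, applied to the form $(S^{-1}\curl\bh,\curl\ba)$ on $\bV$, shows that
\begin{equation}\label{Lin}
\mu\partial_t\bh+\curl\be=\bG,\qquad \curl\bh=S\be+\bF,\qquad \bh(t_1)=\bh_0
\end{equation}
has a unique solution in the sense of \eqref{VFar}. It satisfies
\begin{equation}\label{Energy}
\|\bh\|_{L^\infty L^2}+\|\be\|_{L^2L^2}\le C\big(\|\bh_0\|_{L^2}+\|\bF\|_{L^2L^2}+\|\bG\|_{L^2L^2}\big).
\end{equation}
If $S$ is independent of $t$, $\bF=0$ and $\bh_0=0$, then testing with $\partial_t\bh$ also gives
\begin{equation}\label{MaxReg}
\|\partial_t\bh\|_{L^2L^2}+\|\be\|_{L^\infty L^2}\le C\|\bG\|_{L^2L^2}.
\end{equation}
The same statements hold on $\R^3$, with ${\bf H}({\rm curl};\R^3)$ in place of $\bV$.

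The second fact concerns the kernel $p_s(x,y)$ of $P_s$. It is symmetric, continuous on $\overline\Omega\times\overline\Omega$, and has integral one in $y$. For $0<s\le T$,
\begin{equation}\label{Gauss}
C^{-1}s^{-3/2}e^{-C|x-y|^2/s}\le p_s(x,y)\le Cs^{-3/2}e^{-|x-y|^2/(Cs)}.
\end{equation}
There is also $\beta=\beta(\Omega,\Lambda)\in(0,1)$ such that, if $\rho:=|x-x'|+|s-s'|^{1/2}\le\sqrt s/2$, then
\begin{equation}\label{Nash}
|p_s(x,y)-p_{s'}(x',y)|\le C(\rho/\sqrt s)^\beta s^{-3/2}e^{-|x-y|^2/(Cs)}.
\end{equation}
These are the classical consequences of the parabolic Harnack inequality, which holds up to a Lipschitz boundary under the Neumann condition; see \cite{GS11}.

Lemma \ref{Static} below is a local version, for measurable coefficients, of the embedding into $\bL^{3+\delta}$ in \cite{LY14}. Indeed, a field in $\bL^{3+\delta}$ has $L^2(B_\theta)$ norm $O(\theta^{1/2+\alpha})$ with $\alpha=\delta/(3+\delta)$, and this is the property we retain. Lemma \ref{Scales} exploits the pointwise bound on $e^{-u}$.

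\begin{lemma}\label{Static}
There are $\alpha\in(0,1/2)$ and $p\in(2,6)$, depending only on $\Lambda$, with the following property. Let $0<\rho<R$, let $S:B_R\to\cM$ be measurable, and let $\ba,\curl\ba\in L^2(B_R)$ with $\nabla\cdot(S\ba)=0$. Then
$$
\|\ba\|_{L^p(B_\rho)}+\sup_{0<\theta\le\rho}\theta^{-1/2-\alpha}\|\ba\|_{L^2(B_\theta)}
\le C_{\rho,R}\big(\|\ba\|_{L^2(B_R)}+\|\curl\ba\|_{L^2(B_R)}\big).
$$
\end{lemma}

\begin{proof}
Normalize the bracket on the right to be one. On a ball we can write $\ba=\bv+\nabla\varphi$ with $\|\bv\|_{H^1(B_R)}+\|\varphi\|_{H^1(B_R)}\le C$; see \cite[Chapter I]{GR86}. Then
$$
\nabla\cdot(S\nabla\varphi)=-\nabla\cdot(S\bv),\qquad \|S\bv\|_{L^6(B_R)}\le C.
$$
Meyers' theorem \cite{Me63} bounds $\nabla\varphi$ in $L^p(B_\rho)$ for some $p>2$. Since $6>3$, De Giorgi's theorem \cite[Theorem 8.24]{GT} bounds $\varphi$ in $C^\alpha(B_\rho)$ for some $\alpha\in(0,1/2)$. For $\theta\le\rho/2$, Caccioppoli's inequality gives
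$$
\|\ba\|_{L^2(B_\theta)}\le C\theta^{-1}\|\varphi-\varphi(0)\|_{L^2(B_{2\theta})}+C\|\bv\|_{L^2(B_{2\theta})}
\le C\theta^{1/2+\alpha}+C\theta.
$$
For $\theta>\rho/2$ the estimate is trivial.
\end{proof}

\begin{lemma}\label{Scales}
Let $0\le u\in C([0,T];L^1)$ satisfy $u(t)\ge P_{t-s}u(s)$ for $0\le s<t\le T$. Given $\epsilon>0$ and $\theta\in(0,1)$, there is an integer $N$, independent of $u$, with the following property. For each $z_0\in\overline\Omega\times(0,T]$ and $r_0>0$, all but at most $N$ of the radii $r=r_j:=\theta^jr_0$, $j\ge0$, admit a number $\bar u\in[0,\infty]$ such that
\begin{equation}\label{Good}
r^{-5}\iint_{Q_r(z_0)\cap\Omega_T}|\sigma(x,u)-\sigma(x,\bar u)|\d x\d t\le\epsilon.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=e^{-u}\in[0,1]$. By (A1) and (A2), the map $v\mapsto\sigma(x,-\log v)$ is uniformly continuous on $[0,1]$, uniformly in $x$. Hence
$$
|\sigma(x,u)-\sigma(x,\bar u)|\le\epsilon/10+C_\epsilon|v-\bar v|,\qquad \bar v=e^{-\bar u}.
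$$
Since $|Q_r(z_0)|\le5r^5$, it suffices to find $\bar v\in[0,1]$ with
\begin{equation}\label{Goodv}
r^{-5}\iint_{Q_r(z_0)\cap\Omega_T}|v-\bar v|\d x\d t\le\epsilon':=\frac{\epsilon}{2C_\epsilon}.
\end{equation}
Let $\eta\in(0,1/16)$ be a small number, chosen below. Any interval $[\eta a,a/\eta]$ contains at most $N_1=1+\log\eta/\log\theta$ of the numbers $r_j^2$.

If $r^2>t_0/\eta$, then $|Q_r(z_0)\cap\Omega_T|\le5\eta r^5$. So \eqref{Goodv} holds for any $\bar v$, provided $5\eta\le\epsilon'$. We discard the at most $N_1$ radii with $\eta t_0\le r^2\le t_0/\eta$. It remains to treat $r^2<\eta t_0$.

Jensen's inequality gives $v(t)\le P_{t-s}v(s)$ for $s<t$. Therefore
$$
g(s):=\big[P_sv(t_0-s)\big](x_0),\qquad 0<s\le t_0,
$$
is nondecreasing, with values in $[0,1]$. Put $\ell=r^2/\eta<t_0$ and $w(\cdot,s)=P_{\ell-s}v(t_0-\ell)$ for $0<s\le r^2$. Then $w(y,s)\ge v(y,t_0-s)$, and the semigroup property gives
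$$
\int_\Omega p_s(x_0,y)\big[w(y,s)-v(y,t_0-s)\big]\d y=g(\ell)-g(s).
$$
For $y\in\Omega\cap B_r(x_0)$, estimate \eqref{Nash} gives $|w(y,s)-g(\ell)|\le C\eta^{\beta/2}$. For these $y$ and for $\eta r^2\le s\le r^2$, estimate \eqref{Gauss} gives $p_s(x_0,y)\ge C_\eta^{-1}r^{-3}$. The times $s<\eta r^2$ occupy a fraction $\eta$ of the cylinder. Consequently,
$$
r^{-5}\iint_{Q_r(z_0)}|v-g(\ell)|\d x\d t\le C\eta+C\eta^{\beta/2}+C_\eta\big[g(r^2/\eta)-g(\eta r^2)\big].
$$
Fix $\eta$ so that $5\eta\le\epsilon'$ and the first two terms add up to at most $\epsilon'/2$. Each point belongs to at most $N_1$ of the intervals $[\eta r_j^2,r_j^2/\eta]$. Since $g$ is monotone and $0\le g\le1$,
$$
\sum_{j:\ r_j^2<\eta t_0}\big[g(r_j^2/\eta)-g(\eta r_j^2)\big]\le N_1.
$$
Thus the last term exceeds $\epsilon'/2$ for at most $2C_\eta N_1/\epsilon'$ radii. For all the others, \eqref{Goodv} holds with $\bar v=g(\ell)$.
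\end{proof}

\subsection{Existence of a weak solution}

Existence is essentially known \cite{Y94}; we include the short proof for our setting. Given $0\le w\in L^1(\Omega_T)$, let $(\bE,\bH)$ solve \eqref{Lin} with $S=\sigma(x,w)$, $\bF=\bJ$ and initial value $\bH_0$. Define
$$
{\mathcal N}w=P_tu_0+\int_0^tP_{t-s}\big[\sigma(x,w)\bE\cdot\bE\big](s)\d s\ \ge0.
$$
By \eqref{Energy}, the source $\sigma(x,w)\bE\cdot\bE$ is bounded in $L^1(\Omega_T)$ independently of $w$.

The operator $f\mapsto\int_0^tP_{t-s}f(s)\d s$ is compact on $L^1(\Omega_T)$. Indeed, cutting its kernel off continuously where $t-s<\epsilon$ changes it by at most $\epsilon$ in norm and leaves a uniformly continuous kernel. So the range of ${\mathcal N}$ is relatively compact.

If $w_k\to w$ in $L^1(\Omega_T)$, then \eqref{Energy} and dominated convergence give
$$
\|\bE_k-\bE\|_{L^2(\Omega_T)}\le C\|(\sigma(x,w_k)-\sigma(x,w))\bE\|_{L^2(\Omega_T)}\to0.
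$$
Hence the sources converge in $L^1(\Omega_T)$, and ${\mathcal N}$ is continuous. Schauder's theorem gives a fixed point, which is a weak solution. This proves (i).

\subsection{Decay of the electric field}

In the next two lemmas $Q_r=B_r\times(-r^2,0)$ is a full cylinder, and $\mu(x)\in\cM$ is measurable. We put
$$
m=4-4/p\in(2,p],\qquad \gamma=1/2-1/m>0,
$$
where $p$ is the exponent in Lemma \ref{Static}. The constants depend only on $\Lambda$.

\begin{lemma}\label{Frozen}
Let $\bar S(x)\in\cM$ be measurable and independent of $t$. Suppose that $\bE,\bH\in L^2(Q_1)$ satisfy $\partial_t(\mu\bH)+\curl\bE=0$ and $\curl\bH=\bar S\bE$ in $Q_1$. Then
$$
\|\bE\|_{L^m(Q_{1/2})}+\sup_{0<\theta\le1/2}\theta^{-3/2-\alpha}\|\bE\|_{L^2(Q_\theta)}\le C\|\bE\|_{L^2(Q_1)}.
$$
\end{lemma}

\begin{proof}
The coefficients do not depend on $t$, so we may mollify in time with a one-sided kernel and pass to the limit at the end. Then $\bE$ and $\curl\bE=-\mu\partial_t\bH$ are smooth in $t$ with values in $L^2(B_1)$, and
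$$
\bar S\partial_t\bE+\curl(\mu^{-1}\curl\bE)=0,\qquad \nabla\cdot(\bar S\bE)=0.
$$
Let $\zeta$ be a smooth cutoff that vanishes near the lateral boundary and the bottom of $Q_1$. Testing with $\zeta^2\bE$ and with $\zeta^2\partial_t\bE$, and absorbing the cross terms, we get
\begin{align*}
\sup_t\int\zeta^2|\bE|^2+\iint\zeta^2|\curl\bE|^2&\le C\iint(|\nabla\zeta|^2+|\zeta\partial_t\zeta|)|\bE|^2,\\
\sup_t\int\zeta^2|\curl\bE|^2+\iint\zeta^2|\partial_t\bE|^2&\le C\iint(|\nabla\zeta|^2+|\zeta\partial_t\zeta|)|\curl\bE|^2.
\end{align*}
With two nested cutoffs these inequalities give
$$
\sup_{-1/4<t<0}\big(\|\bE(t)\|_{L^2(B_{3/4})}+\|\curl\bE(t)\|_{L^2(B_{3/4})}\big)\le C\|\bE\|_{L^2(Q_1)}.
$$
Now apply Lemma \ref{Static} at each time, with $\rho=1/2$ and $R=3/4$, and integrate in $t$.
\end{proof}

The next lemma needs the conductivity to be close to a frozen one only in $L^1$. This matters because Lemma \ref{Scales} does not exclude small hot spots.

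\begin{lemma}\label{Compare}
Let $S(x,t),\bar S(x)\in\cM$ be measurable, and put $\omega=\|S-\bar S\|_{L^1(Q_1)}$. Suppose that $\bE,\bH,\bJ,\bG\in L^2(Q_1)$ satisfy
$$
\partial_t(\mu\bH)+\curl\bE=\bG,\qquad \curl\bH=S\bE+\bJ\qquad\mbox{in }Q_1.
$$
Then, for $0<\theta\le1/4$,
$$
\|\bE\|_{L^2(Q_\theta)}\le C(\theta^{3/2+\alpha}+\omega^\gamma)\|\bE\|_{L^2(Q_1)}+C\big(\|\bJ\|_{L^2(Q_1)}+\|\bG\|_{L^2(Q_1)}\big).
$$
\end{lemma}

\begin{proof}
Write $X=\|\bE\|_{L^2(Q_1)}$ and $Y=\|\bJ\|_{L^2(Q_1)}+\|\bG\|_{L^2(Q_1)}$. Since $S-\bar S$ is bounded, we have $\omega\le C$, and H\"older's inequality gives
\begin{equation}\label{Hold}
\|(S-\bar S)\ba\|_{L^2(D)}\le C\omega^\gamma\|\ba\|_{L^m(D)}\qquad\mbox{for }D\subset Q_1.
\end{equation}
Extend $\mu$ and $\bar S$ by the identity outside $B_1$. Extend $\bG$ and $\bF:=(S-\bar S)\bE+\bJ$ by zero. On $\R^3\times(-1,0)$ solve
$$
\mu\partial_t\bh+\curl\be=\bG,\qquad \curl\bh=\bar S\be+\bF,\qquad \bh(-1)=0.
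$$
By \eqref{Energy}, $\|\be\|_{L^2L^2}\le C(X+Y)$. The pair $(\bar\bE,\bar\bH)=(\bE-\be,\bH-\bh)$ satisfies the hypotheses of Lemma \ref{Frozen}. Hence
\begin{equation}\label{Ebar}
\|\bar\bE\|_{L^m(Q_{1/2})}\le C(X+Y),\qquad \|\bar\bE\|_{L^2(Q_\theta)}\le C\theta^{3/2+\alpha}(X+Y).
\end{equation}
It remains to show that $\be$ is small in $Q_{1/4}$.

We first estimate $\bh$ by duality. Let $\bk=1_{Q_1}\bh$, and solve the backward problem
$$
-\mu\partial_t\bh'+\curl\be'=\bk,\qquad \curl\bh'=\bar S\be',\qquad \bh'(0)=0
$$
on $\R^3\times(-1,0)$. Estimates \eqref{Energy} and \eqref{MaxReg}, with time reversed, give
$$
\|\bh'\|_{L^\infty L^2}+\|\be'\|_{L^\infty L^2}+\|\curl\be'\|_{L^2L^2}\le C\|\bk\|_{L^2L^2}.
$$
Since $\nabla\cdot(\bar S\be')=0$, Lemma \ref{Static} bounds $\be'$ in $L^2(-1,0;L^p(B_1))$. Interpolating with the $L^\infty L^2$ bound, we obtain $\|\be'\|_{L^m(Q_1)}\le C\|\bk\|_{L^2L^2}$. By the symmetry of $\mu$ and $\bar S$,
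$$
\frac{\d}{\d t}(\mu\bh,\bh')=(\bG,\bh')+(\bF,\be')-(\bk,\bh).
$$
We integrate over $(-1,0)$ and apply \eqref{Hold} to $\be'$. This yields
$$
\|\bk\|_{L^2L^2}^2=\iint_{Q_1}\big(\bE\cdot(S-\bar S)\be'+\bJ\cdot\be'+\bG\cdot\bh'\big)
\le C(\omega^\gamma X+Y)\|\bk\|_{L^2L^2}.
$$
Therefore
\begin{equation}\label{hsmall}
\|\bh\|_{L^2(Q_1)}\le C(\omega^\gamma X+Y).
\end{equation}

Next, substituting $\bE=\be+\bar\bE$ into $\bF$, we find
$$
\curl\bh=S\be+(S-\bar S)\bar\bE+\bJ\qquad\mbox{in }Q_1.
$$
Take a cutoff $\zeta$ that equals one on $Q_{1/4}$ and vanishes in $Q_1\setminus Q_{1/2}$. Testing the equation for $\bh$ with $\zeta^2\bh$ gives
$$
\iint\zeta^2\be\cdot\curl\bh\le\iint\big(\zeta\partial_t\zeta\,\mu\bh\cdot\bh+2|\zeta||\nabla\zeta||\be||\bh|+\zeta^2\bG\cdot\bh\big).
$$
Insert the formula for $\curl\bh$ and use Young's inequality, followed by \eqref{Hold}--\eqref{hsmall}. We get
$$
\|\be\|_{L^2(Q_{1/4})}\le C\big(\|\bh\|_{L^2(Q_1)}+\|(S-\bar S)\bar\bE\|_{L^2(Q_{1/2})}+Y\big)\le C(\omega^\gamma X+Y).
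$$
Together with \eqref{Ebar}, this proves the lemma.
\end{proof}

We now return to $\Omega$. For a fixed $z_0$ with $x_0\in\overline\Omega$, put
$$
\Phi(r)=r^{-3/2}\|\bE\|_{L^2(Q_r(z_0))}.
$$

\begin{lemma}\label{Decay}
There are $R_0\in(0,1]$ and $\alpha,\gamma,C_0>0$, depending only on $\Omega$ and $\Lambda$, with the following property. Let $r\le R_0$ and $I=(t_0-r^2,t_0)$. Suppose that $\bH\in L^2(I;\bV)$ and $\bE\in L^2(I;\bL^2)$ satisfy \eqref{VFar} on $I$, and that $\curl\bH=S\bE+\bJ$ with $S(x,t)\in\cM$ measurable. Let $\bar S(x)\in\cM$ be measurable, and put $\omega=r^{-5}\|S-\bar S\|_{L^1(Q_r(z_0))}$. Then, for $0<\theta<1$,
\begin{align*}
\Phi(\theta r)&\le C_0\big(\theta^\alpha+\theta^{-3/2}\omega^\gamma\big)\Phi(r)\\
&\quad+C_0\theta^{-3/2}\big(r^{1-3/q}\|\bJ\|_{L^\infty(I;\bL^q)}+r^{1/2}\|\bG\|_{L^\infty(I;\bL^2)}\big).
\end{align*}
\end{lemma}

\begin{proof}
Since $\Phi(\theta r)\le\theta^{-3/2}\Phi(r)$, it is enough to consider small $\theta$. Suppose first that $B_r(x_0)\subset\Omega$. Evaluate $(r\bE,\bH,r\bJ,r^2\bG)$ at $(x_0+rx,t_0+r^2t)$, and apply Lemma \ref{Compare} to the resulting fields on $Q_1$. The claim follows from H\"older's inequality for $\bJ$ and $\bG$.

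Otherwise, if $R_0$ is small, $B_r(x_0)$ lies in a chart in which $\Omega=\{x_3>\phi(x_1,x_2)\}$ with $\phi$ Lipschitz. The map $y=(x_1,x_2,x_3-\phi(x_1,x_2))$ is bi-Lipschitz, and $D=\partial x/\partial y$ has determinant one. By the change of variables formula for the curl, the equations and the boundary condition hold in $\{y_3>0\}$, within the chart, for
$$
D^T\bE,\quad D^T\bH,\quad D^{-1}\bJ,\quad D^{-1}\bG,\quad D^{-1}\mu D^{-T},\quad D^{-1}SD^{-T}.
$$
We transform $\bar S$ in the same way as $S$, and keep the old names. The ellipticity constant changes by a factor depending only on $\Omega$.

Let $R={\rm diag}(1,1,-1)$ and $\ba^\sharp(y)=R\ba(Ry)$. Extend the fields to $\{y_3<0\}$ by
$$
\bH=\pm\bH^\sharp,\qquad \bG=\pm\bG^\sharp,\qquad \bE=\mp\bE^\sharp,\qquad \bJ=\mp\bJ^\sharp.
$$
The upper signs are used when $\bV={\bf H}({\rm curl})$, and the lower signs when $\bV={\bf H}_0({\rm curl})$. Extend each coefficient $A$ by $RA(Ry)R$.

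In both cases the tangential traces of $\bH$ match on $\{y_3=0\}$. Since $\curl(\ba^\sharp)=-(\curl\ba)^\sharp$, the relation $\curl\bH=S\bE+\bJ$ holds across this plane. For a smooth test field $\ba$, the field $\ba\pm\ba^\sharp$ is admissible in \eqref{VFar} on the upper side. Using it shows that $\partial_t(\mu\bH)+\curl\bE=\bG$ also holds across the plane.

Let $y_0$ be the image of $x_0$, and let $c=c(\Omega)\in(0,1)$ be small. The upper part of $B_{cr}(y_0)$ lies in the image of $\Omega\cap B_r(x_0)$, and its lower part reflects into its upper part. Also, the image of $\Omega\cap B_{\theta r}(x_0)$ lies in $B_{\theta r/c}(y_0)$. The interior estimate on $B_{cr}(y_0)\times(t_0-c^2r^2,t_0)$, with $\theta/c^2$ in place of $\theta$, now gives the claim.
\end{proof}

\subsection{Regularity of weak solutions}

Let $(\bE,\bH,u)$ be any weak solution. The Joule heat is nonnegative, so \eqref{Duh} gives $u(t)\ge P_{t-s}u(s)$, and Lemma \ref{Scales} applies.

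Under the hypothesis of (ii), we take $r_0=\min(R_0,\sqrt\tau)$ and $t_0\ge\tau$. All the cylinders below then lie in $\Omega_T$. Under the hypothesis of (iii), we take $r_0=R_0$ and any $t_0\in(0,T]$, and extend the solution to $t<0$ by
$$
\bH=\bH_0,\qquad \bE=0,\qquad \bJ=\curl\bH_0,\qquad \bG=0.
$$
Equation \eqref{VFar} holds across $t=0$ because $\bH$ is continuous in time. For $t<0$ the relation $\curl\bH=S\bE+\bJ$ holds with any $S$, so there we may always take $S=\bar S$.

Choose $\theta\in(0,1)$ and then $\epsilon>0$ so that
$$
C_0\theta^\alpha\le\tfrac14,\qquad C_0\theta^{-3/2}\epsilon^\gamma\le\tfrac14.
$$
Let $r_j=\theta^jr_0$ and $b=\min(1-3/q,1/2)$. If \eqref{Good} holds for $r=r_j$, then Lemma \ref{Decay}, with $\bar S=\sigma(x,\bar u)$, gives
$$
\Phi(r_{j+1})\le\tfrac12\Phi(r_j)+Cr_j^b.
$$
By Lemma \ref{Scales}, this applies to all but $N$ indices, with $N$ independent of $z_0$. For the remaining indices we use $\Phi(r_{j+1})\le\theta^{-3/2}\Phi(r_j)$. Hence
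$$
\Phi(r_j)\le(2\theta^{-3/2})^N\Big(2^{-j}\Phi(r_0)+C\sum_{i<j}2^{i+1-j}r_i^b\Big).
$$
Fix $\delta$ with
$$
0<\delta<\min\Big(b,\ \frac{\log2}{\log(1/\theta)},\ \frac\beta2\Big).
$$
Since $\Phi(r_0)\le r_0^{-3/2}\|\bE\|_{L^2(\Omega_T)}$, we obtain $\Phi(r_j)\le Cr_j^\delta$. This proves \eqref{Morrey} for $r\le r_0$, and for $r>r_0$ it is trivial. In case (iii) the constant does not depend on $\tau$.

We turn to the temperature. For $z=(x,t)$ and $\xi=(y,s)$, put
$$
d(z,\xi)=|x-y|+|t-s|^{1/2},\qquad \Gamma(z,\xi)=1_{\{t>s\}}\,p_{t-s}(x,y).
$$

\begin{lemma}\label{Potential}
Let $f\ge0$ on $\Omega_T$ satisfy $\int_{\{d(z,\cdot)\le r\}}f\le Kr^{3+2\delta}$ for all $z\in\overline\Omega\times[0,T]$ and $r>0$, where $0<2\delta<\beta$. Then $U(z)=\int_{\Omega_T}\Gamma(z,\xi)f(\xi)\d\xi$ belongs to $C^{2\delta,\delta}(\overline\Omega\times[0,T])$. Moreover, for $0<\lambda\le T$,
\begin{equation}\label{Kato}
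\sup_z\int_{\{|t-s|\le\lambda\}}\big(\Gamma(z,\xi)+\Gamma(\xi,z)\big)f(\xi)\d\xi\le CK\lambda^\delta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Gauss}, $\Gamma(z,\xi)+\Gamma(\xi,z)\le Cd(z,\xi)^{-3}$. Summing over dyadic shells gives
\begin{equation}\label{Near}
\int_{\{d(z,\xi)\le\rho\}}d(z,\xi)^{-3}f(\xi)\d\xi\le CK\rho^{2\delta}.
\end{equation}
This controls the part of \eqref{Kato} where $|x-y|\le\sqrt\lambda$. On the remaining part the kernels are at most $C\lambda^{-3/2}e^{-|x-y|^2/(C\lambda)}$. Covering it by cylinders of size $\sqrt\lambda$ and summing the Gaussian factors proves \eqref{Kato}. In particular, $U$ is bounded.

Let $\rho=d(z,z')$. By \eqref{Near}, the set $\{d(z,\xi)\le8\rho\}$ contributes at most $CK\rho^{2\delta}$ to each of $U(z)$ and $U(z')$. Outside this set,
$$
|\Gamma(z,\xi)-\Gamma(z',\xi)|\le C\rho^\beta d(z,\xi)^{-3-\beta}.
$$
This follows from \eqref{Nash} when $t-s\ge4\rho^2$, and from \eqref{Gauss} applied to each term otherwise. Since $2\delta<\beta$, a second dyadic summation gives $|U(z)-U(z')|\le CK\rho^{2\delta}$.
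\end{proof}

Any set $\{d(z,\cdot)\le r\}\cap\Omega_T$ is covered by a bounded number of cylinders of radius comparable to $r$. In case (iii), Lemma \ref{Potential} therefore applies to $f=\sigma\bE\cdot\bE$, and it shows that $u-P_tu_0\in C^{2\delta,\delta}(\overline\Omega\times[0,T])$.

In case (ii), we apply it to $f=1_{\{t>\tau/2\}}\sigma\bE\cdot\bE$, using \eqref{Morrey} with $\tau/2$. Then $u(t)=P_{t-\tau/2}u(\tau/2)+U(t)$ for $t\ge\tau$. The first term is in $C^{2\delta,\delta}(\overline\Omega\times[\tau,T])$ by \eqref{Gauss} and \eqref{Nash}, because $u(\tau/2)\in L^1$. This proves (ii) and the regularity statements in (iii).

\subsection{Uniqueness of the weak solution}

Let $(\bE_i,\bH_i,u_i)$, $i=1,2$, be weak solutions with the same data, which satisfy the hypothesis of (iii). Write $\sigma_i=\sigma(x,u_i)$, and put
$$
\be=\bE_1-\bE_2,\qquad \bh=\bH_1-\bH_2,\qquad w=u_1-u_2,\qquad W=|\bE_1|+|\bE_2|.
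$$
By the previous subsection, $w$ is bounded and \eqref{Kato} holds for $f=W^2$. In particular,
$$
Z:=|\be|+W|w|\in L^2(\Omega_T).
$$

Suppose that the two solutions coincide on $[0,t_1]$, where $t_1=0$ is allowed. Let $D=\Omega\times(t_1,\min(t_1+\lambda,T))$. The pair $(\be,\bh)$ solves \eqref{Lin} with $S=\sigma_1$, $\bF=(\sigma_1-\sigma_2)\bE_2$, $\bG=0$ and $\bh(t_1)=0$. So \eqref{Energy} and (A1) give
\begin{equation}\label{U1}
\|Z\|_{L^2(D)}\le C\|Ww\|_{L^2(D)}.
\end{equation}
The Joule terms satisfy $|\sigma_1\bE_1\cdot\bE_1-\sigma_2\bE_2\cdot\bE_2|\le CWZ$. For $z\in D$, formula \eqref{Duh}, the Cauchy--Schwarz inequality and \eqref{Kato} yield
$$
|w(z)|^2\le C\Big(\int_D\Gamma(z,\xi)W(\xi)Z(\xi)\d\xi\Big)^2\le C\lambda^\delta\int_D\Gamma(z,\xi)Z(\xi)^2\d\xi.
$$
Multiply by $W(z)^2$, integrate over $z\in D$, and use the other half of \eqref{Kato}. This gives
\begin{equation}\label{U2}
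\|Ww\|_{L^2(D)}^2\le C\lambda^{2\delta}\|Z\|_{L^2(D)}^2.
\end{equation}
The constants do not depend on $t_1$ or $\lambda$. For small $\lambda$, \eqref{U1} and \eqref{U2} force $Z=0$ in $D$. Then $w=0$ by the pointwise estimate above, and $\bh=0$ by \eqref{Energy}. Finitely many such steps cover $[0,T]$.

This finishes the proof of Theorem \ref{Main}. \qed

\section{Proof of the corollaries}

\noindent{\it Proof of Corollary \ref{Smooth}.}
We have $\nabla\cdot\bH=0$, so $\bH\in L^2(0,T;H^1_{\rm loc})$. With $\varrho=1/\sigma(u)$,
$$
\partial_t\bH+\curl(\varrho\,\curl\bH)-\nabla(\nabla\cdot\bH)=\bG+\curl(\varrho\bJ).
$$
This system is in divergence form and satisfies the Legendre--Hadamard condition, since $\varrho|\xi\times\ba|^2+|\xi\cdot\ba|^2\ge\Lambda^{-1}|\xi|^2|\ba|^2$. By Theorem \ref{Main}(ii), $\varrho$ is locally H\"older continuous. The interior Schauder estimates for parabolic systems \cite{Sc96} show that $\nabla\bH$ is locally H\"older continuous. So is the right side of \eqref{Heat}, and hence $u\in C^{2+2\delta,1+\delta}_{\rm loc}$. Applying the Schauder estimates alternately to the two equations gives smoothness. \qed\medskip

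\noindent{\it Proof of Corollary \ref{Cont}.}
For $K>\|u_0\|_{L^\infty}$, the law $\sigma(x,\min(s,K))$ satisfies (A1) and (A2). Let $u_K$ be the temperature given by Theorem \ref{Main}(iii) for this law. A solution of the original problem with $u\le K$ also solves the truncated problem, which proves uniqueness.

Let $T_K$ be the supremum of the times $t\le T$ such that $u_K\le K$ in $\Omega_t$. We have $T_K>0$, because $P_tu_0\le\|u_0\|_{L^\infty}$ and $u_K-P_tu_0$ is continuous and vanishes at $t=0$. On $[0,T_K]$ the truncated solution solves the original problem. If $T_K=T$ for some $K$, we are in the first alternative.

Otherwise, continuity gives $\max u_K(\cdot,T_K)=K$ for every $K$. By uniqueness the solutions extend one another, and $T_K$ is strictly increasing in $K$. The second alternative then holds with $T^*=\lim_{K\to\infty}T_K$. \qed

\begin{thebibliography}{99}

\bibitem{Al18} G. S. Alberti, H\"older regularity for Maxwell's equations under minimal assumptions on the coefficients, {\it Calc. Var. Partial Differential Equations} 57 (2018).

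\bibitem{BS87} M. Sh. Birman and M. Z. Solomyak, $L_2$-theory of the Maxwell operator in arbitrary domains, {\it Russian Math. Surveys} 42 (1987).

\bibitem{BR94} A. Bossavit and J.-F. Rodrigues, On the electromagnetic ``induction heating'' problem in bounded domains, {\it Adv. Math. Sci. Appl.} 4 (1994).

\bibitem{Ca82} L. A. Caffarelli, Regularity theorems for weak solutions of some nonlinear systems, {\it Comm. Pure Appl. Math.} 35 (1982).

\bibitem{DL92} R. Dautray and J.-L. Lions, {\it Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 5, Springer, 1992.

\bibitem{GH82} M. Giaquinta and S. Hildebrandt, A priori estimates for harmonic mappings, {\it J. Reine Angew. Math.} 336 (1982).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GR86} V. Girault and P.-A. Raviart, {\it Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.

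\bibitem{GS11} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in inner uniform domains, {\it Ast\'erisque} 336 (2011).

\bibitem{HTY08} M.-C. Hong, Y. Tonegawa and A. Yassin, Partial regularity of weak solutions to Maxwell's equations in a quasi-static electromagnetic field, {\it Methods Appl. Anal.} 15 (2008).

\bibitem{KK02} K. Kang and S. Kim, On the H\"older continuity of solutions of a certain system related to Maxwell's equations, {\it SIAM J. Math. Anal.} 34 (2002).

\bibitem{KKM04} K. Kang, S. Kim and A. Minut, On the regularity of solutions to a parabolic system related to Maxwell's equations, {\it J. Math. Anal. Appl.} 299 (2004).

\bibitem{LY14} B. Li and C. Yang, Global well-posedness of the time-dependent Ginzburg--Landau superconductivity model in curved polyhedra, arXiv:1411.4235.

\bibitem{Me63} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, {\it Ann. Scuola Norm. Sup. Pisa} 17 (1963).

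\bibitem{Mo17} C. Mooney, Finite time blowup for parabolic systems in two dimensions, {\it Arch. Ration. Mech. Anal.} 223 (2017).

\bibitem{Sc96} W. Schlag, Schauder and $L^p$ estimates for parabolic systems via Campanato spaces, {\it Comm. Partial Differential Equations} 21 (1996).

\bibitem{Y94} H.-M. Yin, Global solutions of Maxwell's equations in an electromagnetic field with a temperature-dependent electrical conductivity, {\it European J. Appl. Math.} 5 (1994).

\bibitem{Y97} H.-M. Yin, Regularity of solutions to Maxwell's system in quasi-stationary electromagnetic fields and applications, {\it Comm. Partial Differential Equations} 22 (1997).

\bibitem{Y98} H.-M. Yin, On Maxwell's equations in an electromagnetic field with the temperature effect, {\it SIAM J. Math. Anal.} 29 (1998).

\bibitem{Zh96} Q. Zhang, On a parabolic equation with a singular lower order term, {\it Trans. Amer. Math. Soc.} 348 (1996).

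\end{thebibliography}

\end{document}
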